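\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[totalwidth=450pt,totalheight=650pt]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\NL}[1]{\mathrm{NL}^p_{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sobolev estimates for fractional Radon transforms:\\ a characterization and its optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider operators $f\mapsto\psi(x)\int f(\gamma_t(x))K(t)\,dt$, where $K$ is a multi-parameter fractional kernel. Street proved that they act on non-isotropic $L^p$ Sobolev spaces adapted to $\gamma$, provided all orders are smaller than an unspecified $\epsilon(p,\gamma)$. We replace $\epsilon$ by $\min(1/p,1/p')/(m-1)$, where $m$ is the commutator type of $\gamma$, and show that this constant is optimal for every $m$ and $p$. In this range we also decide exactly which Sobolev estimates hold, by a condition on volumes of Carnot-Carath\'eodory balls. Consequences include a characterization of the embeddings between the non-isotropic spaces, and the sharp isotropic smoothing exponent for any number of parameters.
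\end{abstract}

\section{Introduction}
Christ, Nagel, Stein, and Wainger \cite{CNSW} found a curvature condition under which the operator
\begin{equation}\label{EqnT}
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt,\qquad \gamma_0(x)\equiv x,\quad (t,x)\in\R^N\times\R^n,
\end{equation}
is bounded on $L^p$ for Calder\'on-Zygmund kernels $K$, and gains derivatives for fractional kernels $K$. Street \cite{St} measured this gain. He allowed $K$ to be a $\nu$-parameter kernel and $\gamma$ to be any \emph{finitely generated} family, and he defined Sobolev spaces $\NL{a}$, $a\in\R^\nu$, adapted to $\gamma$. His main theorem says that
\begin{equation}\label{EqnStreet}
T:\NL{a}\to\NL{b}\quad\text{if $K$ has order $a-b$ and }|a|,|b|<\epsilon(p,\gamma).
\end{equation}
No value is given for $\epsilon$, except that $\epsilon=\infty$ in the much more restrictive \emph{linearly} finitely generated case. His optimality results cover only $\nu=1$.

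We attach to each finitely generated $\gamma$ an integer $m\geq1$, its \emph{type}, and set
\begin{equation}\label{EqnTheta}
\theta_p=\frac{\min(1/p,1/p')}{m-1}\in(0,\infty].
\end{equation}
For product kernels with the standard dilations, our results are as follows.
\begin{itemize}
\item The estimate \eqref{EqnStreet} holds whenever $\sum_\mu\max(|a_\mu|,|b_\mu|,|a_\mu-b_\mu|)<\theta_p$. Linearly finitely generated families have $m=1$, so this contains both cases of Street's theorem.
\item In a range governed by the same constant, the operators of order $\delta$ all map $\NL{a}\to\NL{b}$ \emph{if and only if} $b+\delta-a$ satisfies a geometric condition (Theorem \ref{ThmMain}). This settles, in that range, the multi-parameter question of optimality left aside in \cite[Section 15]{St}, for the adapted and the isotropic spaces.
\item For every $m\geq 2$ and $p$, the constant $\theta_p$ cannot be increased, and the characterization fails already at $\theta_p$ (Theorem \ref{ThmOpt}).
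\end{itemize}
The range is optimal for the class of all $\gamma$ of type $m$. A particular $\gamma$ may allow a larger range, and we do not determine it.

Section \ref{SecDef} contains the definitions and Section \ref{SecRes} the results. Section \ref{SecFrob} collects the main facts we take from earlier work. Sections \ref{SecLtwo}--\ref{SecPf} contain the proofs, and Section \ref{SecOpt} the counterexamples.

\subsection{The single parameter case}
Give $\R^N$ its standard dilations and write $\gamma_t(x)\sim\exp(\sum t^\alpha X_\alpha)x$. Assign to $X_\alpha$ the degree $|\alpha|$, and add degrees under commutation. The curvature condition says that the commutators of degree at most $E$ span the tangent space at $0$, for some $E$. Take $E$ minimal, and suppose $E\geq2$. Let $\psi$ and $K$ be supported near $0$, and let $K$ have order $-\delta$. For $0<\delta<N$ this means $|\partial^\alpha K(t)|\lesssim|t|^{\delta-N-|\alpha|}$.

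\begin{thm}\label{ThmSingle}
Let $1<p<\infty$ and
\[
0\leq\delta<\frac{E}{E-1}\min\Big(\frac1p,\frac1{p'}\Big).
\]
Then $T:L^p_s\to L^p_{s+\delta/E}$ for every $s\in\R$, and for no $\gamma$ can the gain $\delta/E$ be increased. For each $E$ and $p$ there is a polynomial $\gamma$ for which the estimate fails for every $\delta$ above the stated bound.
\end{thm}
\begin{proof}
Near $0$, $\gamma$ is smoothly finitely generated \cite[Section 4.1]{St} and has type $E$. Apply Theorem \ref{ThmIso}, Corollary \ref{CorNewton}, and Theorem \ref{ThmOpt}(i).
\end{proof}

In particular, $\delta\leq\min(1/p,1/p')$ is allowed for \emph{every} $\gamma$. In \cite[Theorem 1.3]{St} both $\delta$ and $s$ must be small, depending on $\gamma$. We leave open the endpoint value of $\delta$ in Theorem \ref{ThmSingle}.

\subsection{Past work}
The closest work is \cite{St}, whose framework we use throughout. It rests on \cite{StFrob,StI,SSII}, and extends a theorem of Greenblatt \cite{Gr} for curves, $p=2$, and small orders. Kernels of large order were treated under strong nondegeneracy hypotheses by Cuccagna \cite{Cu} and by Seeger and Wainger \cite{SW}. Zhang \cite{Zh} studied the necessity of finite generation for kernels of order zero. Our geometric condition is in the spirit of the ball criterion of Fefferman and Phong \cite{FP}.

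The exponent $1/(2(m-1))$ in our $L^2$ lemma is familiar from degenerate Fourier integral operators. For Radon transforms in the plane the lemma is contained in Seeger's work \cite{Se}. See \cite{GS} for low order degeneracies and conjectures in higher dimensions. We need it uniformly and in all dimensions, so we include a proof. It uses nilpotent approximation \cite{RS}, transference \cite{CW}, two-parameter scaling of the double fibration \cite{TW}, and a symbol calculus like that of \cite{NV}. The passage through a family of gradings resembles the deformation used for Whittaker models in \cite{GGS}. The absorption argument and the scaling limits of triple products in Section \ref{SecPf} develop ideas of \cite[Sections 13 and 15]{St}.

\section{Definitions: Kernels, vector fields, and surfaces}\label{SecDef}
Apart from Definitions \ref{DefType} and \ref{DefAdm}, the notions in this section come from \cite{St}. Fix open sets $\Omega_0\Subset\Omega'\Subset\R^n$. Let $\gamma_t(x)$ be smooth for $t$ near $0$ and $x$ near $\overline{\Omega'}$, with $\gamma_0(x)\equiv x$. We take $0\in\N$, and inequalities between vectors are coordinatewise.

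Fix nonzero $e_1,\dots,e_N\in[0,\infty)^\nu$. Put $2^jt=(2^{j\cdot e_i}t_i)_i$ and $\deg\alpha=\sum\alpha_ie_i$, and let $\varsigma^{(2^j)}(t)=2^{j\cdot\sum e_i}\varsigma(2^jt)$. Let $t_\mu$ be the list, assumed nonempty, of the coordinates $t_i$ with $e_i^\mu>0$. Set
\[
h_\mu=\min\{e_i^\mu:e_i^\mu>0\},\qquad [v]=\sum_{\mu=1}^\nu\frac{|v_\mu|}{h_\mu}\quad(v\in\R^\nu),
\]
and let $v^+$ be the coordinatewise positive part of $v$. For $\sE\subseteq\{1,\dots,\nu\}$, let $\mathscr S_\sE$ consist of the Schwartz functions all of whose moments in $t_\mu$ vanish, for each $\mu\in\sE$.

An \textbf{elementary family} of radius $\varrho$ is a family of operators
\begin{equation}\label{EqnElem}
S_jf(x)=\psi_1(x)\int f(\gamma_t(x))\psi_2(\gamma_t(x))\kappa(t,x)\eta(t)\varsigma_j^{(2^j)}(t)\,dt,\qquad j\in\N^\nu.
\end{equation}
Here $\psi_1,\psi_2\in C_0^\infty(\Omega')$, $\kappa$ is smooth, $\eta\in C_0^\infty(\{|t|<\varrho\})$, and the $\varsigma_j\in\mathscr S_{\{\mu:j_\mu>0\}}$ are bounded in Schwartz space. We put $S_j=0$ for $j\notin\N^\nu$. If $\psi_1,\psi_2\in C_0^\infty(\Omega_0)$, then $T=\sum_j2^{j\cdot\delta}S_j$ is a \textbf{fractional Radon transform of order} $\delta\in\R^\nu$.

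Define vector fields $X_\alpha$ by
\[
W(t,x)=\frac{d}{d\epsilon}\Big|_{\epsilon=1}\gamma_{\epsilon t}\circ\gamma_t^{-1}(x)\sim\sum t^\alpha X_\alpha .
\]
(They give the same $E$ as the fields in the introduction; see \cite[Section 1.1]{St}.) Call $\alpha$ \emph{pure} if $\deg\alpha$ has exactly one nonzero coordinate. An iterated commutator $X$ of $X_{\alpha_1},\dots,X_{\alpha_k}$, with $k\geq1$ and all $\alpha_i$ pure, has \emph{degree} $d=\sum\deg\alpha_i$ and \emph{weight} $\sum|\alpha_i|$. Let $\sF_l$ be the finite set of such pairs $(X,d)$ with $X\not\equiv0$ and weight at most $l$.

A set $\sF=\{(X_i,d_i)\}$ \emph{controls} a family of vector fields $Z_j$, $j\in[0,\infty]^\nu$, if the following holds. For each $x\in\Omega'$ and $j$, we have $Z_j=\sum c_i2^{-j\cdot d_i}X_i$ on the Carnot-Carath\'eodory ball of a fixed small radius about $x$ for the fields $2^{-j\cdot d_i}X_i$. The $c_i$, and each of their derivatives along these fields (and in $t$, if present), are bounded uniformly in $x$ and $j$. The control is \emph{smooth} if the $c_i$ can be taken bounded in $C^\infty$ on a neighborhood of $\overline{\Omega'}$.

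The family $\gamma$ is (\textbf{smoothly}) \textbf{finitely generated} if some $\sF=\sF_l$ (smoothly) controls $W(2^{-j}t)$, and also $2^{-j\cdot d}X$ for each $(X,d)\in\bigcup_{l'}\sF_{l'}$. It is \emph{linearly} finitely generated if one can take $l=1$. From now on $\gamma$ is finitely generated and $\sF$ is fixed. The family $\gamma_t^\sF(x)=\exp(\sum t_iX_i)x$, with dilations $d_i$, is then finitely generated by $\sF$ too \cite[Section 4]{St}.

\begin{defn}\label{DefType}
The \textbf{type} of $\gamma$ is the least $m\geq1$ with the following property. The vectors $2^{-j\cdot d}X(x)$, $(X,d)\in\sF$, are linear combinations of those with $(X,d)\in\sF_m$, with coefficients bounded uniformly in $x\in\Omega'$ and $j\in\N^\nu$.
\end{defn}
Clearly $m\leq l$, so finite type is not an additional hypothesis.

\textbf{Sobolev data} is an elementary family $D_j$, for $\gamma$ or for $\gamma^\sF$, such that $\kappa=1$, $\psi_1=\psi_2$ equals $1$ near $\overline{\Omega_0}$, and $\eta\sum\varsigma_j^{(2^j)}$ is the Dirac mass. For $f\in C_0^\infty(\Omega_0)$ we then have $\sum D_jf=f$, and we set
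\[
\|f\|_{\NL{a}}=\big\|\{2^{j\cdot a}D_jf\}_j\big\|_{L^p(\ell^2)}.
\]

Let $r=r(x)$ be the dimension of the span of the $X_i(x)$. For $I=(i_1,\dots,i_r)$ put $d(I)=d_{i_1}+\dots+d_{i_r}$, and define
\begin{equation}\label{EqnV}
V(x,j)=\max_I2^{-j\cdot d(I)}\,|X_{i_1}(x)\wedge\dots\wedge X_{i_r}(x)|,
\end{equation}
with $V=1$ if $r=0$. This is comparable to the $r$-dimensional volume of the Carnot-Carath\'eodory ball about $x$ at scale $2^{-j}$ \cite{StFrob}.

\begin{defn}\label{DefAdm}
A vector $c\in\R^\nu$ is \textbf{admissible} if for each compact subset of $\Omega_0$ there is $C$ such that, for all $x$ in that set and all $j\in\N^\nu$, some $k\in\N^\nu$ satisfies
\[
k\leq j,\qquad c\cdot k\leq C,\qquad V(x,k)\leq CV(x,j).
\]
\end{defn}
Thus every ball should be comparable to a larger one whose scale satisfies $2^{c\cdot k}\lesssim1$. Every $c\leq0$ is admissible.

\section{Results: Fractional Radon transforms}\label{SecRes}
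Let $\gamma$ have type at most $m$, let $1<p<\infty$, and define $\theta_p$ by \eqref{EqnTheta}. All transforms and Sobolev data in this section have radius at most $\varrho$, where $\varrho>0$ depends on $\gamma$ but not on $p$ or the orders.

\begin{thm}\label{ThmMain}
\begin{enumerate}[(i)]
\item If $[a]<\theta_p$, all Sobolev data give equivalent norms $\|\cdot\|_{\NL{a}}$.
\item Let $a,b,\delta\in\R^\nu$ satisfy $[a],[b]<\theta_p$ and
\begin{equation}\label{EqnRange}
[b^+]+[\delta^+]+[(-a)^+]<\theta_p .
\end{equation}
Then every fractional Radon transform $T$ of order $\delta$ satisfies
\[
\|Tf\|_{\NL{b}}\lesssim\|f\|_{\NL{a}},\qquad f\in C_0^\infty(\Omega_0),
\]
if and only if $b+\delta-a$ is admissible.
\end{enumerate}
\end{thm}
\begin{proof}See Sections \ref{SecSuff} and \ref{SecNec}.\end{proof}

\begin{cor}\label{CorMain}
Every fractional Radon transform of order $a-b$ maps $\NL{a}\to\NL{b}$, provided
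\[
\sum_{\mu=1}^\nu h_\mu^{-1}\max(|a_\mu|,|b_\mu|,|a_\mu-b_\mu|)<\theta_p .
\]
\end{cor}
\begin{proof}
When three numbers sum to zero, the sum of their positive parts is their largest absolute value. Also $0$ is admissible.
\end{proof}

\begin{cor}
Suppose $[a]$, $[b]$, and $[b^+]+[(-a)^+]$ are less than $\theta_p$. Then $b-a$ is admissible if and only if, for each compact subset of $\Omega_0$, we have $\|f\|_{\NL{b}}\lesssim\|f\|_{\NL{a}}$ for smooth $f$ supported in that set.
\end{cor}
\begin{proof}
Take $\delta=0$. Transforms of order $0$ are bounded on $\NL{a}$, and include multiplication by cutoff functions.
\end{proof}

\subsection{Isotropic Sobolev spaces}
Here $\gamma$ is smoothly finitely generated. Let $s_1\geq\dots\geq s_n\geq0$ be the singular values of the matrix with columns $2^{-j\cdot d_i}X_i(x)$, padded with zeros if necessary. Set
\[
\overline V(x,j_0,j)=\prod_{i=1}^n\max\big(2^{-j_0},s_i(x,j)\big),\qquad(j_0,j)\in\N^{1+\nu}.
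\]

\begin{thm}\label{ThmIso}
Let $s,\sigma\in\R$ and $\delta\in\R^\nu$, with $\sigma^++[\delta^+]<\theta_p$. Every fractional Radon transform of order $\delta$ maps $L^p_s\to L^p_{s+\sigma}$ if and only if $(\sigma,\delta)$ is admissible with $\overline V$ in place of $V$.
\end{thm}
\begin{proof}See Section \ref{SecIso}.\end{proof}

For smoothing kernels the condition can be read off a Newton polyhedron. Let $\mathcal N(x,\xi)$ be the convex hull of the sets $d+[0,\infty)^\nu$, where $(X,d)\in\sF$ and $\xi\cdot X(x)\neq0$.

\begin{cor}\label{CorNewton}
Let $s\in\R$, $\delta\in[0,\infty)^\nu$, and $0<\sigma<\theta_p$. Every fractional Radon transform of order $-\delta$ maps $L^p_s\to L^p_{s+\sigma}$ if and only if $\delta/\sigma\in\mathcal N(x,\xi)$ for all $x\in\Omega_0$ and $\xi\neq0$.
\end{cor}
\begin{proof}
Put $v=\delta/\sigma$. We compare both conditions with
\begin{equation}\label{EqnFP}
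s_n(x,j)\approx\min_{|\xi|=1}\max_i2^{-j\cdot d_i}|\xi\cdot X_i(x)|\gtrsim2^{-j\cdot v},\quad\text{locally uniformly in }x\in\Omega_0.
\end{equation}
If \eqref{EqnFP} holds, then $(\sigma,-\delta)$ is admissible: replace $j_0$ by $\min(j_0,\lceil j\cdot v\rceil)$. Conversely, apply admissibility with $j_0=\lceil j\cdot v\rceil+L$. The resulting $k_0$ is at most $j_0-L+C/\sigma$. If $s_n\leq2^{-j_0}$, then $\overline V$ has grown by a factor of at least $2^{L-C/\sigma}$, which is impossible for large $L$. So \eqref{EqnFP} holds.

If $v\in\mathcal N(x,\xi)$, then $2^{-j\cdot v}\leq\max2^{-j\cdot d_i}$, the maximum being over those $i$ with $\xi\cdot X_i(x)\neq0$. Compactness then gives \eqref{EqnFP}. If $v\notin\mathcal N(x,\xi)$, some $j\in\N^\nu$ has $j\cdot v<j\cdot d_i$ for all these $i$, and large multiples of $j$ violate \eqref{EqnFP}.
\end{proof}

\section{The Frobenius theorem and the unit scale}\label{SecFrob}
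We use the following facts from \cite{St}, numbered as in the arXiv version. They apply to both $\gamma$ and $\gamma^\sF$.
\begin{enumerate}
\item[(F1)] (Theorem 8.1, Propositions 8.6 and 8.12.) For $x\in\Omega'$ and $k\in\N^\nu$ there is an injective immersion $\Phi=\Phi_{x,k}$ from a fixed ball in $\R^{r(x)}$ into the leaf of $\sF$ through $x$, with $\Phi(0)=x$. Uniformly in $x$ and $k$, the following hold. The Jacobian of $\Phi$ is $\approx V(x,k)$. The pullbacks of the fields $2^{-k\cdot d_i}X_i$ are bounded in $C^\infty$, and their largest $r\times r$ minor is $\approx1$. The map $\Phi^{-1}\circ\gamma_{2^{-k}t}\circ\Phi(u)$ is defined and bounded in $C^\infty$ on a fixed neighborhood of $(t,u)=(0,0)$.
\item[(F2)] (Proposition 7.7.) Given $J$, in \eqref{EqnElem} one can write $\eta\varsigma_j^{(2^j)}=\eta\sum_{0\leq l\leq j}\phi_{j,l}^{(2^l)}$, where $\phi_{j,l}=\sum_{|\alpha|=J}\partial_{t_\mu}^\alpha\phi_{j,l,\mu,\alpha}$ whenever $l_\mu>0$. All these functions lie in $C_0^\infty(\{|t|<\varrho\})$, with seminorms $O(2^{-J'|j-l|})$ for every $J'$.
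\item[(F3)] (Propositions 13.1 and 5.8.) For $1<q<\infty$, an elementary family defines a bounded operator $\{f_j\}\mapsto\{S_jf_j\}$ on $L^q(\ell^2)$. Also $\|f\|_{\NL{0}}\approx\|f\|_{L^p}$.
\end{enumerate}
By (F1), the maps $\Phi$ themselves are bounded in $C^\infty$. Integration by parts in $t$ shows that for each $J$ there is $J'$ with
\begin{equation}\label{EqnRapid}
\|S_jf\|_{C^J}\lesssim2^{-J|j|}\|f\|_{C^{J'}}.
\end{equation}

Let $V^\mu$ be the maximum in \eqref{EqnV} restricted to those $I$ with $d(I)_\mu>0$, and let $C_0=\prod_\mu2^{\max_Id(I)_\mu}$, the maximum being over all lists of length at most $n$. Call $(x,k)$ \emph{saturated} if $V^\mu(x,k)\geq V(x,k)/C_0$ whenever $k_\mu>0$.

\begin{lemma}\label{LemSat}
For each $(x,j)$ there is a saturated $(x,k)$ with $k\leq j$ and $V(x,k)\leq C_0V(x,j)$. A vector $c$ is admissible if and only if $c\cdot k$ is bounded above on saturated pairs, locally uniformly in $x\in\Omega_0$.
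\end{lemma}
\begin{proof}
Start from $k=j$. For $\mu=1,\dots,\nu$ in turn, lower $k_\mu$ by unit steps until $k_\mu=0$ or $V^\mu=V$. For each $\mu$, only the last step can change $V$, so $V$ grows by at most the factor $C_0$ in all. Later steps do not decrease $V^\mu$. Hence the final pair is saturated. This proves the first claim and one implication of the second.

Suppose $c$ is admissible and $(x,j)$ is saturated. Take $k$ from Definition \ref{DefAdm}. If $k_\mu<j_\mu$, then
\[
CV(x,j)\geq V(x,k)\geq2^{h_\mu(j_\mu-k_\mu)}V(x,j)/C_0.
\]
Thus $j-k$ is bounded, and $c\cdot j$ is bounded above.
\end{proof}

\section{Proofs: An $L^2$ lemma}\label{SecLtwo}
Let $\Theta_t(u)$ be a smooth family of local diffeomorphisms. On $(t,u)$-space, let $A_i$ be $\partial_{t_i}$ in the coordinates $(t,u)$, and let $B_i$ be $\partial_{t_i}$ in the coordinates $(t,\Theta_t(u))$. Write $H^s=L^2_s$.

\begin{lemma}\label{LemLtwo}
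Let $\kappa\in C_0^\infty$. Suppose the commutators of the $A_i,B_i$ of length at most $m$ span the tangent space on $\supp\kappa$. Then
\[
Rf(u)=\int f(\Theta_t(u))\kappa(t,u)\,dt
\]
maps $H^{-\beta}\to L^2$ for $0\leq\beta<\theta_2$. The bound is uniform when $\Theta$, $\Theta^{-1}$, $\kappa$ are bounded in $C^\infty$ on a neighborhood of fixed size of the support, and the spanning is uniform.
\end{lemma}
The remaining notation of this section is local to it.

\subsection{A calculus on a nilpotent group}
Let $\fg$ be a free nilpotent Lie algebra on generators $A_1,\dots,A_N,B_1,\dots,B_N$. Identify $\fg$ with its group, and let $\varpi$ be the right regular representation. Fix a basis consisting of the generators and of iterated commutators $w=[Z,w']$, with $Z$ a generator. Let $w_A,w_B$ count the letters of each kind in $w$, and put $|w|=w_A+w_B$. A \emph{scale} $\tau=(\tau_A,\tau_B)$ acts as the automorphism that multiplies $w$ by $\tau^w=\tau_A^{w_A}\tau_B^{w_B}$.

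Let $\epsilon>0$ be small, depending on $\fg$. Let $M$ be large, and put $P=M^\epsilon$ and $\bar k=\lceil2/\epsilon^2\rceil$. Exponents denoted by $C$ depend only on $\fg$, while implicit constants may depend on $\epsilon$. \emph{Negligible} means $O(M^{-J})$ for all $J$. For $a\in C_0^\infty(\fg^*)$ define
\[
\Op_\tau(a)=\int\check a(v)\,\varpi(\tau v/M)\,dv .
\]
We regard $a$ as a function of $\eta$, where $\eta_w=\tau^w\xi_w/M$. The operator depends only on the resulting function of $\xi\in\fg^*$, and is self-adjoint if $a$ is real. Call $a$ \emph{tame} if it is supported in $|\eta|\lesssim P^C$ and $|\partial^\alpha a|\lesssim_\alpha P^{C(1+|\alpha|)}$.

\begin{lemma}\label{LemCalc}
Let $a,b$ be real and tame, and write $\Op=\Op_\tau$.
\begin{enumerate}[(a)]
\item $\Op(a)\Op(b)=\Op(ab)+O(M^{-1/2})$.
\item If $b$ equals a constant $b_0$ near $\supp a$, then $\Op(a)\Op(b)$ and $\Op(b)\Op(a)$ differ negligibly from $b_0\Op(a)$.
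\item If $|a|\lesssim1$, then $\|\Op(a)\|\lesssim1$.
\item If $a,b$ are independent of $M$, $b$ vanishes near $0$, and $0<s\leq1/P$, then $\Op_\tau(a)\Op_{s\tau}(b)$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\circ v=M((z/M)\cdot(v/M))$ be the rescaled group law. The kernel of $\Op(a)\Op(b)$ is $\int\check a(z\circ(-v))\check b(v)\,dv$. With $y=z-v$ we have $z\circ(-v)=y+M^{-1}q(y,v)$, where $q$ is a polynomial map with bounded coefficients and $q(y,0)=0$.

Expand $\check a$ about $y$, with remainder of order $J\geq1$. For $0\leq s\leq1$ the map $y\mapsto y+sM^{-1}q(y,v)$ is triangular, with Jacobian $1$ and polynomial inverse. So the remainder has $L^1$ norm $\lesssim M^{-J}P^{CJ}\leq M^{-J/2}$. The leading term has Fourier transform $ab$. The Fourier transform of any other term is a sum of functions supported in $\supp a$, each multiplied by a derivative of $b$ of positive order. This, and taking adjoints, proves (a) and (b).

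For (c), put $\Lambda=1+\sup|a|$ and $b=(\Lambda^2-a^2)^{1/2}-\Lambda$. Then $b$ is tame, and (a) gives $\Op(a)^2+(\Lambda+\Op(b))^2=\Lambda^2+O(M^{-1/2})$.

For (d), the function $v\mapsto\Op_\tau(a)\varpi(\tau v/M)$ has polynomially bounded derivatives. We integrate it against a dilate of $\check b$ at scale at most $1/P$. All moments of $\check b$ vanish, so Taylor's theorem gives the claim.
\end{proof}

\begin{lemma}\label{LemRun}
Let $w=[Z,w']$ be a basis element. For $0\leq k\leq l\leq2\bar k$ let $\chi_k=\Op_{\tau^k}(a_k)$. Assume the $a_k$ are real, lie in a bounded subset of $C_0^\infty$, and are supported where $|\eta_w|\gtrsim1$. Suppose $\tau^kZ=s_kZ$, with $s_k\geq P^{-3}s_{k-1}$. Then
\[
\|\chi_l\cdots\chi_0\|^2\lesssim M^2s_l/s_0 .
\]
\end{lemma}
\begin{proof}
Let $\Pi(\Lambda)$ be the spectral projection of $i\,d\varpi(Z)$ on $[-\Lambda,\Lambda]$, and let $U(t)=\varpi(ts_kZ)$. We first show
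\begin{equation}\label{EqnStep}
\|\chi_k\Pi(y/s_k)\|^2\lesssim\min(1,y),\qquad y\geq P^{-3}.
\end{equation}
We may assume $y\leq1$. We have $U(-t)\chi_kU(t)=\Op_{\tau^k}(a_{k,t})$, where $a_{k,t}(\eta)=a_k(\eta\circ e^{-t\,\mathrm{ad}Z})$. Fix $\eta$, and consider the polynomial $q(t)=\eta(e^{-t\,\mathrm{ad}Z}w')$. If $a_{k,t}(\eta)\neq0$, then $|q(t)|\lesssim1$ and $|q'(t)|\gtrsim1$. As $q$ has bounded degree, such $t$ form a set of measure $O(1)$. So the tame symbol $b=\int_0^{1/y}a_{k,t}^2\,dt$ is $O(1)$.

By the spectral theorem, a unit vector $g$ in the range of $\Pi(y/s_k)$ equals $y\int_0^{1/y}U(t)g'\,dt$, with $\|g'\|\leq2$. By Lemma \ref{LemCalc}(a),(c),
\[
\|\chi_kg\|^2\leq y\int_0^{1/y}\|\chi_kU(t)g'\|^2dt=y\langle\Op_{\tau^k}(b)g',g'\rangle+O(M^{-1/2})\lesssim y .
\]
This is \eqref{EqnStep}.

Next, $t\mapsto U(-t)\chi_kU(t)$ has bounded derivatives of all orders. Integrate it against $y\phi(yt)$, where $\hat\phi\in C_0^\infty(-1,1)$ equals $1$ near $0$. The result differs from $\chi_k$ by $O(y^{-J})$ and shifts spectra by less than $y/s_k$. Hence
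\begin{equation}\label{EqnShift}
\|(1-\Pi(\Lambda+y/s_k))\chi_k\Pi(\Lambda)\|\lesssim_Jy^{-J}.
\end{equation}
Differentiating the kernel also gives $\|d\varpi(Z)^J\chi_0\|\lesssim_J(M/s_0)^J$.

Put $\Lambda_0=M/s_0$, $\Lambda_k=\max(\Lambda_{k-1},1/s_k)$, and $\Pi_k=\Pi(2^kM^{1/(2\bar k)}\Lambda_k)$. By the last bound and \eqref{EqnShift}, the product differs negligibly from $(\chi_l\Pi_{l-1})\cdots(\chi_1\Pi_0)\chi_0$. Since $\min(1,s_k\Lambda_{k-1})=\Lambda_{k-1}/\Lambda_k$, \eqref{EqnStep} bounds the square of the norm of the latter by a constant times $M\Lambda_0/\Lambda_l\leq M^2s_l/s_0$. The negligible error is absorbed because $s_l/s_0\geq P^{-6\bar k}$.
\end{proof}

\subsection{Paths of scales}
Fix a real $\psi\in C_0^\infty(\fg^*)$ equal to $1$ near $0$. For an integer \emph{level} $k\in[-\bar k,\bar k]$ and a \emph{height} $u\in|k|+\N/\log_2P$, we use the scale
\[
\tau=(P^{k-u},P^{-k-u})\leq(1,1),
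\]
and put $\Psi_{k,u}(\xi)=\psi(\eta)$. If $u>|k|$, the difference between $\Psi_{k,u}$ and its predecessor in $u$ is a fixed function of $\eta$ vanishing near $0$. Write it as $\sum_w\psi_w(\eta)$, with $\psi_w\in C_0^\infty$ real and supported where $|\eta_w|\gtrsim1$.

We call $\psi_w(\eta)$ a \emph{cell} of \emph{slope} $(w_A-w_B)/|w|$. We call $\Psi_{k,|k|}$ a \emph{floor cell}; its slope is $1$ if $k\geq0$ and $-1$ otherwise. A \emph{path} is a sequence of cells, one at each level, which begins and ends with floor cells and in which consecutive supports intersect. We write $\chi_k,u_k,\sigma_k$ for its operators, heights, and slopes. The operators $\chi_{\pm\bar k}$ are the same for all paths.

\begin{lemma}\label{LemPath}
There are $O((\log M)^{2\bar k})$ paths, and $\chi_{\bar k}\chi_{-\bar k}$ differs negligibly from the sum of $\chi_{\bar k}\chi_{\bar k-1}\cdots\chi_{-\bar k}$ over all paths. Each path contains a cell whose scale satisfies
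\[
\|\chi_{\bar k}\cdots\chi_{-\bar k}\|\lesssim M^C(\tau_A\tau_B)^{1/2}.
\]
\end{lemma}
\begin{proof}
Consider a cell at level $k$ and height $u$, with operator $\chi$. Near its support, $\Psi_{k+1,u'}=1$ if $u'\geq u+2$, and $\Psi_{k+1,u'}=0$ if $u'\leq u-2$. (The second case does not arise for a floor cell.) This gives the count. The symbols at level $k+1$ with $|u'-u|\leq3$ are tame in the coordinates of our cell. By telescoping and Lemma \ref{LemCalc}(b), $\chi$ differs negligibly from $\sum\chi'\chi$, summed over the cells at level $k+1$ that meet it.

Iterate from level $-\bar k$ to level $\bar k-1$, and multiply by $\chi_{\bar k}$. If $u_{\bar k-1}\leq\bar k+3$, part (b) lets us discard the term unless the last two supports meet. Otherwise expand once more and discard it by part (d). This gives the expansion.

Now fix a path and put $h=1/\log P$. For fixed $\xi$, consider the affine functions of $k$
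\[
\pm k,\qquad\ell_w(k)=\frac{(w_A-w_B)k+\log_P(|\xi_w|/M)}{|w|}.
\]
We have $|\eta_w|=P^{|w|(\ell_w(k)-u)}$. So on the support of a cell all these functions are at most $u+O(h)$, and the one belonging to the cell is at least $u-O(h)$. Taking $\xi$ in two consecutive supports gives
\begin{equation}\label{EqnConvex}
\sigma_k-O(h)\leq u_{k+1}-u_k\leq\sigma_{k+1}+O(h).
\end{equation}
There are finitely many possible slopes, so $\sigma_k$ is nondecreasing when $M$ is large. The path therefore splits into at most $C$ runs of constant slope.

Consider a run $k_0\leq k\leq k_1$ of slope $\sigma$. We claim
\begin{equation}\label{EqnRun}
\|\chi_{k_1}\cdots\chi_{k_0}\|^2\lesssim M^2P^{-(1-|\sigma|)(k_1-k_0)}.
\end{equation}
This is trivial if $|\sigma|=1$. Otherwise the first cell belongs to some $w=[Z,w']$. By \eqref{EqnConvex}, $u_{k+1}-u_k=\sigma+O(h)$, so $\tau^w$ varies by a bounded factor along the run. Using Lemma \ref{LemCalc}(b) for $k=k_0+1,\dots,k_1$ in turn, we may cut each symbol off to a set $|\eta_w|\gtrsim1$, with negligible error. If $Z=B_i$, Lemma \ref{LemRun} applies with $s_k/s_{k-1}\approx P^{-1-\sigma}$. If $Z=A_i$, it applies to the adjoint, with ratios $\approx P^{-1+\sigma}$. This proves \eqref{EqnRun}.

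Multiplying over the runs, the square of the norm of the path is $\lesssim M^CP^{-\sum_k(1-|\sigma_k|)}$. Let $k_*$ be the first level with $\sigma_k\geq0$. Sum \eqref{EqnConvex} on each side of $k_*$ and use $u_{\pm\bar k}=\bar k$. This gives $\sum|\sigma_k|\leq2\bar k-2u_{k_*}+C$ for large $M$. Since $\tau_A\tau_B=P^{-2u_{k_*}}$ at level $k_*$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{LemLtwo}}
If $m=1$, then $t\mapsto\Theta_t(u)$ is a submersion and $R$ has a smooth kernel. Let $m\geq2$. It suffices to prove $\|Rf\|_2\lesssim\lambda^{-\beta}$, for each $\beta<\theta_2$, when $\|f\|_2=1$ and $f$ has frequencies $\approx\lambda$, with $\lambda$ large. We may assume $\|Rf\|_2\geq1/\lambda$.

Put $F=\kappa\cdot f\circ\Theta$ and $G=\tilde\kappa\,Rf/\|Rf\|_2$, where $\tilde\kappa$ is a cutoff equal to $1$ on $\supp\kappa$. Then $\|Rf\|_2=\langle F,G\rangle$, and
\begin{equation}\label{EqnFG}
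\|B^\alpha F\|_2+\|A^\alpha G\|_2\lesssim_\alpha1,\qquad\|F\|_{H^s}\lesssim_s\lambda^s\ \ (s\in\Z),\qquad\|G\|_{H^1}\lesssim\lambda^2 .
\end{equation}
Cut the vector fields off outside a neighborhood of the supports.

Let $\epsilon_1>0$ be small and $\rho=\lambda^{-\epsilon_1}$. Take $\fg$ of step at least $\max(m,4/\epsilon_1)$. Then choose $\epsilon\leq\epsilon_1$ small, and put $M=\lambda^\epsilon$. For $v\in\fg$, substitute the vector fields $\rho A_i,\rho B_i$ for the generators. Let $\pi(v)$ be the unitary operator given by the time one flow of the resulting field, acting on half-densities. The Baker-Campbell-Hausdorff formula gives
\begin{equation}\label{EqnBCH}
\|\pi(v)\pi(v')-\pi(v\cdot v')\|_{H^1\to L^2}\lesssim\lambda^{-4}
\end{equation}
for $v,v'$ in a fixed compact set.

We identify a convolution operator $\chi$ with its kernel, and put $\pi(\chi)=\int\chi(v)\pi(v)\,dv$. The kernel of a cell has bounded $L^1$ norm, and negligible mass outside any fixed neighborhood of $0$. So we may truncate these kernels smoothly to such a neighborhood.

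\emph{Transference.} If $\chi$ is supported in a fixed ball $Q$, then
\begin{equation}\label{EqnTransfer}
\|\pi(\chi)F\|_2\lesssim\|\chi\|_{L^2\to L^2}+\lambda^{-3}\|\chi\|_{L^1}.
\end{equation}
Indeed, apply $\chi$ to the $L^2$-valued function $v\mapsto1_{Q\cdot Q}(v)\pi(v)F$. By \eqref{EqnBCH}, the result at $v\in Q$ is $\pi(v)\pi(\chi)F+O(\lambda^{-3}\|\chi\|_{L^1})$. Now take the $L^2(Q)$ norm.

\emph{The end cells.} The scale of $\chi_{-\bar k}$ is $(P^{-2\bar k},1)$, and $P^{-2\bar k}\leq\lambda^{-4}$. In $\pi(\chi_{-\bar k})F$ we may therefore set to zero the coordinates of $v$ with $w_A>0$, at the cost $O(\lambda^{-4}\|F\|_{H^1})$. The fields $B_i$ commute near $\supp F$, so what remains is a flow along them. By \eqref{EqnFG}, Taylor's theorem, and the moments of $\check\psi$, we get $\pi(\chi_{-\bar k})F=F+O(\lambda^{-2})$. In the same way $\pi(\chi_{\bar k})G=G+O(\lambda^{-2})$. Hence
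\[
\langle F,G\rangle=\langle\pi(\chi_{\bar k}\chi_{-\bar k})F,G\rangle+O(\lambda^{-2}).
\]

\emph{The paths.} Expand by Lemma \ref{LemPath}, and define $\omega$ by $\omega^{m-1}=\lambda^{-1+(m+2)\epsilon_1}$. By \eqref{EqnTransfer}, the error in the expansion and the paths on which always $\tau_A\tau_B\leq\omega$ together contribute $O(M^C\omega^{1/2})$.

Any other path has a cell $\chi$ with $\tau_A\tau_B>\omega$. Consider the basis elements with $|w|\leq m$ and $w_A,w_B\leq m-1$. Their vector fields span near $\supp F$, since commutators in the $A_i$ alone, or in the $B_i$ alone, vanish there. In the variables $\rho^{|w|}v_w$ belonging to these elements, the kernel $\chi$ is smooth at the scale
\[
\rho^{|w|}\tau^w/M\geq\rho^m\omega^{m-1}/M\geq\lambda^{-1+\epsilon_1},
\]
and the flow is a submersion in these variables. Let $F'$ be supported near $\supp F$. Write it as a sum of derivatives of order at most $J$ of $L^2$ functions, and integrate by parts in these variables. This gives
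\[
\|\pi(\chi)F'\|_2\lesssim\lambda^{(1-\epsilon_1)J}\|F'\|_{H^{-J}}.
\]
The other truncated factors are bounded on every $H^s$, and move supports by $O(\rho)$. By \eqref{EqnFG} and \eqref{EqnBCH}, the path contributes $O(\lambda^{-2})$ if $J$ is large.

Thus $\|Rf\|_2\lesssim M^C\omega^{1/2}$. Taking first $\epsilon_1$ and then $\epsilon$ small completes the proof.\qed

\section{Proofs: Almost orthogonality}
Fix a finite list of vectors $c^i\in\R^\nu$ with
\[
\Sigma:=\sum_i[(c^i)^+]<\theta_p,
\]
and put $c=\sum c^i$. For a box $Q\subset\R^\nu$ with sides parallel to the axes, let $d(Q)$ be the sum of its side lengths, and let $w(Q)=\sum_i\max_{l\in Q}c^i\cdot l$. The \emph{box of} a finite set is the smallest such box containing it.

\begin{prop}\label{PropAO}
There are $\varrho_0>0$, depending only on $\gamma$, and $\epsilon>0$, depending only on $\theta_p$, $\Sigma$, and the dilations, such that the following holds for every $L$. Let $S^1,\dots,S^L$ be elementary families for $\gamma$ or $\gamma^\sF$ whose radii sum to at most $\varrho_0$. Suppose either that $c=0$, or that $c$ is admissible and the cutoff $\psi_1$ of $S^1$ is supported in $\Omega_0$. If $Q$ is the box of $k_1,\dots,k_L\in\Z^\nu$, then
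\[
\big\|\{2^{w(j+Q)}S^1_{j+k_1}\cdots S^L_{j+k_L}f_j\}_j\big\|_{L^p(\ell^2)}\lesssim2^{-\epsilon d(Q)}\|\{f_j\}\|_{L^p(\ell^2)}.
\]
\end{prop}
\begin{proof}
Fix $\Sigma'\in(\Sigma,\theta_p)$, and define $\epsilon$ by $\Sigma+\epsilon\sum h_\mu^{-1}=\Sigma'$. For $j^1,\dots,j^L\in\N^\nu$ with box $Q'$, put $Y=w(Q')^++\epsilon d(Q')$ and $S=S^1_{j^1}\cdots S^L_{j^L}$. We claim
\begin{equation}\label{EqnAO}
\|S\|_{L^2\to L^2}\lesssim2^{-\beta Y/\Sigma'},\qquad0<\beta<\theta_2 .
\end{equation}
Grant this, and take $j^i=j+k_i$. Restrict to those $j$ for which $Y\in[y,y+1)$, where $y\in\N$. Interpolate \eqref{EqnAO} with (F3), taking $q$ near $1$ or $\infty$ and $\beta$ near $\theta_2$. Since $2\min(1/p,1/p')\theta_2=\theta_p>\Sigma'$, the restricted operator has norm $\lesssim2^{-(1+\epsilon')y}$ on $L^p(\ell^2)$, for some $\epsilon'>0$. Multiplying by $2^Y$ and summing in $y$ gives the proposition.

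The quantity $Y$ is Lipschitz in $(j^1,\dots,j^L)$. So in proving \eqref{EqnAO} we may assume that the kernels are the compactly supported pieces in (F2), with $J>\beta$.

\emph{Choice of chart.} Let $j_*$ be the lowest corner of $Q'$, and let $x$ be near $\supp\psi_1$. By Lemma \ref{LemSat} there is $k\leq j_*$ with $V(x,k)\leq C_0V(x,j_*)$ and $c\cdot k\leq C$. Put $\Delta=\max_{i,\mu}h_\mu(j^i_\mu-k_\mu)$. Then $w(Q')\leq c\cdot k+\Sigma\Delta$ and $d(Q')\leq\Delta\sum h_\mu^{-1}$, so
\begin{equation}\label{EqnDelta}
Y\leq\Sigma'\Delta+C.
\end{equation}
Pull back by $\Phi=\Phi_{x,k}$, and rescale the variable $t^i$ of each factor by $2^{-j^i}$. Then $S$ becomes an operator $R$ as in Lemma \ref{LemLtwo}, with $\Theta=\Theta^L_{t^L}\circ\dots\circ\Theta^1_{t^1}$. By (F1), $\Theta$ and the cutoffs are functions of $u$ and of the $2^{-(j^i-k)}t^i$, and as such are bounded in $C^\infty$.

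\emph{Spanning.} The pullbacks of the fields $2^{-j_*\cdot d}X$, $(X,d)\in\sF$, have a minor at $0$ of size $\approx V(x,j_*)/V(x,k)\gtrsim1$. By Definition \ref{DefType}, the same holds with $\sF_m$ in place of $\sF$. For each $\mu$, select a factor $i$ with $j^i_\mu=j_{*,\mu}$. Let $\alpha$ be pure in the parameter $\mu$, with $|\alpha|\leq m$ and $X_\alpha\not\equiv0$. Then the pullback of $2^{-j_*\cdot\deg\alpha}X_\alpha$ is a Taylor coefficient in $t^i$, of order at most $|\alpha|$, of the field $W$ associated to $\Theta$. (For a factor built from $\gamma^\sF$ the order is $1$.)

In the coordinates $(t,\Theta_t(u))$ we have $B_l=\partial_{t_l}$, the fields $A_l-B_l$ are tangent to the slices of constant $t$, and $W=\sum t_l(A_l-B_l)$. So a Taylor coefficient of $W$ of order $q$ is the restriction to $t=0$ of a combination of fields $\mathrm{ad}(B)^{\alpha'}(A_l-B_l)$ with $|\alpha'|=q-1$. Consequently, commutators of length at most $m$, formed from the selected variables, span the $u$-directions uniformly at $(0,0)$.

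Now freeze the unselected variables at any values with $\sum|t^i|\leq\varrho_0$. This inserts, among at most $\nu$ selected factors, maps which are within $O(\varrho_0)$ of the identity in $C^{m+1}$, with a constant independent of $L$. So the spanning persists when $\sum|t^i|\leq\varrho_0$ and $|u|\leq r_0$, for some $\varrho_0,r_0$ depending only on $\gamma$. The fields $\partial_t$ supply the other directions.

\emph{The local estimate.} After localizing to $|u|\leq r_0$, Lemma \ref{LemLtwo} gives $\|R\|_{H^{-\beta}\to L^2}\lesssim1$. Suppose $\Delta>0$ is attained at $(i,\mu)$. Then $j^i_\mu>0$, so we can integrate by parts $J$ times in $t^i_\mu$. This gives $R=2^{-J\Delta}\sum_{|\alpha|\leq J}R_\alpha\partial^\alpha$, where Lemma \ref{LemLtwo} applies to each $R_\alpha$. Thus $\|R\|_{H^{J-\beta}\to L^2}\lesssim2^{-J\Delta}$. By interpolation and \eqref{EqnDelta},
\begin{equation}\label{EqnLocal}
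\|R\|_{L^2\to L^2}\lesssim2^{-\beta\Delta}\lesssim2^{-\beta Y/\Sigma'}.
\end{equation}
If $r(x)=0$, the integration by parts alone gives this.

\emph{The global estimate.} For $g\geq0$ let
\[
\mathcal M_\rho g(x)=\int_{|s|<\rho}g\Big(\exp\Big(\sum s_l2^{-j_*\cdot d_l}X_l\Big)x\Big)ds .
\]
In the chart, the map in $s$ is uniformly a submersion. So there are $\rho>0$ and $r_1\in(0,r_0]$, depending only on $\gamma$, such that for all sufficiently small $\rho'$,
\[
\mathcal M_{\rho'}g(x)\lesssim\int_{|u|<r_1/2}g\circ\Phi,\qquad\int_{|u|<r_1}g\circ\Phi\lesssim\mathcal M_\rho g(x).
\]
Shrink $\varrho_0$ so that $\Theta_t$ moves points by less than $r_1/4$. Then \eqref{EqnLocal} gives, for continuous $f$,
\[
\mathcal M_{\rho'}|Sf|^2(x)\lesssim2^{-2\beta Y/\Sigma'}\mathcal M_\rho|f|^2(x).
\]
The exponential maps have Jacobians $\approx1$ in $x$. Integrating over a neighborhood of $\supp\psi_1$, with $\rho'$ small, gives \eqref{EqnAO}.
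\end{proof}

\section{Proofs: Fractional Radon transforms}\label{SecPf}
\subsection{Equivalence of norms and sufficiency}\label{SecSuff}
Take $\varrho=\varrho_0/2$. Fix Sobolev data $D_j$, which defines $\|f\|_{\NL{a}}$, and let $f\in C_0^\infty(\Omega_0)$. We use Proposition \ref{PropAO} for the list $(a,-a)$ and, in part (ii), for the list $(b,\delta,-a)$. Let $2\epsilon_0$ be the smaller value of $\epsilon$. Choose $L$ with $(|a|+\epsilon_0)/L\leq\epsilon_0/2$, and choose Sobolev data $D^0_j$ of radius at most $\varrho_0/(4L)$.

In part (ii), write $T=\sum2^{j\cdot\delta}T_j$ and assume that $b+\delta-a$ is admissible. Take the radius of $D^0$ so small that $D^0_jT_k=\psi_3D_j^0T_k$ for a fixed $\psi_3\in C_0^\infty(\Omega_0)$.

A \emph{chain} is a product $D^0_{j+k_1}\cdots D^0_{j+k_{s-1}}D_{j+k_s}$ with $1\leq s\leq L$ and $k_1=0$. Let $Q_0$ be the box of $k_1,\dots,k_s$, and define
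\[
\sA=\sup_{s,k_2,\dots,k_s}2^{\epsilon_0d(Q_0)}\big\|\{2^{a\cdot j}D^0_{j+k_1}\cdots D^0_{j+k_{s-1}}D_{j+k_s}f\}_j\big\|_{L^p(\ell^2)}.
\]
This is finite by \eqref{EqnRapid}. Let $\mathcal P_j$ be one of the following, where $\widetilde D$ is any Sobolev data:
\begin{equation}\label{EqnThree}
2^{a\cdot j}\times(\text{a chain}),\qquad2^{a\cdot j}\widetilde D_j,\qquad2^{b\cdot j+\delta\cdot(j+k_2)}D^0_jT_{j+k_2}.
\end{equation}
In each case let $Q_0$ be the box of the shifts that occur, including $0$. Expand
\begin{equation}\label{EqnExpand}
\mathcal P_jf=\sum_{l_1,\dots,l_L\in\Z^\nu}\mathcal P_jD^0_{j+l_1}\cdots D^0_{j+l_{L-1}}D_{j+l_L}f .
\end{equation}
Fix a term. Let $Q_i$ be the smallest box containing $Q_0,l_1,\dots,l_i$, and put $d_i=d(Q_i)$. There is $i\in\{0,\dots,L-1\}$ with $d_{i+1}-d_i\leq d_L/L$. Split the product just before the factor with index $j+l_{i+1}$.

The right part is a chain whose box has $d\geq d_L-d_{i+1}$. Multiplied by $2^{a\cdot(j+l_{i+1})}$ and applied to $f$, it has norm at most $2^{-\epsilon_0(d_L-d_{i+1})}\sA$. The point $l_{i+1}$ is within distance $d_L/L$ of $Q_i$. So the scalar factor remaining on the left part is at most $2^{w(j+Q_i)+|a|d_L/L}$. The radii in the left part sum to at most $\varrho_0$. By Proposition \ref{PropAO}, the $L^p(\ell^2)$ norm of the term is
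\begin{equation}\label{EqnTerm}
\lesssim2^{-2\epsilon_0d_i+|a|d_L/L-\epsilon_0(d_L-d_{i+1})}\sA\leq2^{-\epsilon_0d_0-\epsilon_0d_L/2}\sA .
\end{equation}
The number of terms with $d_L\leq y$ is polynomial in $y$, so these bounds are summable.

Apply this first to chains. Use \eqref{EqnTerm} for the terms with $d_L>y$. By (F3), the terms with $d_L\leq y$ contribute at most $C_y\|f\|_{\NL{a}}$ to $\sA$. For large $y$ we obtain $\sA\leq C_y\|f\|_{\NL{a}}+\frac12\sA$. Hence $\sA\lesssim\|f\|_{\NL{a}}$.

The second choice in \eqref{EqnThree} now shows that the norm defined by $\widetilde D$ is dominated by the norm defined by $D$. This proves Theorem \ref{ThmMain}(i). The third choice, summed over $k_2$, gives $\|Tf\|_{\NL{b}}\lesssim\|f\|_{\NL{a}}$, with the left side computed using $D^0$. By (i), any other data may be used there. This proves sufficiency in (ii). The constants are uniform when the $\varsigma_j$ range over a bounded set.\qed

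\subsection{Necessity}\label{SecNec}
\begin{lemma}\label{LemLower}
Suppose $c$ is not admissible, and let $L\geq1$. Then there are scales $k_\iota$ with $c\cdot k_\iota\to\infty$, and elementary families $S^1,\dots,S^L$ for $\gamma$, such that
\[
\liminf_{\iota\to\infty}\|S^1_{k_\iota}\cdots S^L_{k_\iota}\|_{L^p\to L^p}>0 .
\]
The families may be taken with arbitrarily small radius, cutoffs in $\Omega_0$, $\kappa=1$, and with $\eta$ and $\varsigma_j$ tensor products of functions of one variable.
\end{lemma}
\begin{proof}
By Lemma \ref{LemSat} there are saturated $(x_\iota,k_\iota)$, with $x_\iota$ in a compact subset of $\Omega_0$ and $c\cdot k_\iota\to\infty$. We pass to subsequences freely. Assume that $k_{\iota,\mu}\to\infty$ for $\mu$ in a nonempty set $\sE$, and that the other coordinates are bounded. Replace those coordinates by $0$. We still have $V^\mu\gtrsim V$ for $\mu\in\sE$. Assume that $r=r(x_\iota)\geq1$ is constant, and put $\Phi_\iota=\Phi_{x_\iota,k_\iota}$. Assume also that $\Phi_\iota^{-1}\circ\gamma_{2^{-k_\iota}t}\circ\Phi_\iota$ converges in $C^\infty$ to some $\vartheta_t$.

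Let $\mu\in\sE$. Since $V^\mu\gtrsim V$, there is $(X,d)\in\sF$ with $d_\mu>0$ whose rescaled pullbacks have a limit that is nonzero at $0$. This limit is a commutator of Taylor coefficients of the field $W$ of $\vartheta$, one of which is pure in $\mu$. That coefficient cannot vanish to infinite order at $0$. So for some coordinate $t_{i(\mu)}$ of $t_\mu$, the derivative $\partial_{t_{i(\mu)}}\vartheta$ has a nonzero Taylor series at $(0,0)$.

Put $\Theta_t=\vartheta_{t^L}\circ\dots\circ\vartheta_{t^1}$, $t\in\R^{LN}$, and call the variables $t^l_{i(\mu)}$ \emph{distinguished}. A product of nonzero Taylor series is nonzero. So there is a point, as near the origin as we like, where the derivatives of $\Theta$ in all distinguished variables are nonzero. Choose $\xi$ orthogonal to none of them. Let $g(u)$ be $e^{i\lambda\xi\cdot u}$ times a cutoff to a small ball $B$. For a large fixed $\lambda$,
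\begin{equation}\label{EqnNonzero}
\mathcal D(g\circ\Theta)\not\equiv0\text{ near the origin},\qquad\mathcal D=\prod_{s\text{ distinguished}}\partial_s^{LN+2}.
\end{equation}

Take $\psi_1=\psi_2=1$ near the points $x_\iota$, and $\eta=1$ near $0$. Let $\varsigma=\varsigma^1\otimes\dots\otimes\varsigma^L$ be a tensor product of functions of one variable, with $\hat\varsigma\in C_0^\infty$ supported off the hyperplanes where a distinguished frequency vanishes. Then $\varsigma^l\in\mathscr S_\sE$. The corresponding product of elementary operators has the form
\[
\mathcal S_\iota f(x)=\int f(\Gamma_t(x))\Psi(t,x)\varsigma(t)\,dt.
\]
Here $\Psi$ is a bounded product of cutoffs, and $\Gamma_t$ has Lipschitz constant less than some $C_1$ on their support. Let $\Xi=\Phi_\iota(\overline B)$. Put $F_\iota(t,u)=\Psi(t,\Phi_\iota u)\,g(\Phi_\iota^{-1}\Gamma_t\Phi_\iota u)$ if $\Gamma_t\Phi_\iota u\in\Xi$, and $F_\iota=0$ otherwise. We claim that for $h\in C_0^\infty(B)$,
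\begin{equation}\label{EqnTube}
\Big|\iint F_\iota(t,u)\varsigma(t)h(u)\,dt\,du\Big|\lesssim\|\mathcal S_\iota\|_{L^p\to L^p}.
\end{equation}
To see this, transport $g$ and $hV(x_\iota,k_\iota)/\mathrm{Jac}\,\Phi_\iota$ to $\Xi$, and extend them continuously to $\R^n$ with the same bounds. Restrict the extensions to the $C_1\epsilon$- and $\epsilon$-neighborhoods of $\Xi$, respectively, obtaining $g_\epsilon$ and $h_\epsilon$. Let $\epsilon\to0$ with $\iota$ fixed. By dominated convergence, $\epsilon^{r-n}\int h_\epsilon\,\mathcal S_\iota g_\epsilon$ tends to a dimensional constant times $V(x_\iota,k_\iota)$ times the integral in \eqref{EqnTube}. Also $\limsup\epsilon^{r-n}\|g_\epsilon\|_p\|h_\epsilon\|_{p'}\lesssim V(x_\iota,k_\iota)$. This proves \eqref{EqnTube}.

Assume $F_\iota\to F$ weak-$*$ in $L^\infty$. Then $F=g\circ\Theta$ on a fixed neighborhood of the origin. Suppose the conclusion fails for every $\varsigma$. By \eqref{EqnTube}, the Fourier transform of the bounded function $\int Fh\,du$ is then supported in the union of the above hyperplanes. This distribution has order at most $LN+1$, so it is annihilated by the symbol of $\mathcal D$ \cite[Theorem 2.3.3]{Ho}. As $h$ is arbitrary, this contradicts \eqref{EqnNonzero}.
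\end{proof}

We now finish the proof of Theorem \ref{ThmMain}. Suppose all transforms of order $\delta$ map $\NL{a}\to\NL{b}$, but $c=b+\delta-a$ is not admissible. Apply Lemma \ref{LemLower} with $L=3$. For each $z\in\ell^\infty(\N^\nu)$, the operator $\sum z_k2^{\delta\cdot k}S^2_k$ is a transform of order $\delta$. By \eqref{EqnRapid}, its value at a fixed test function depends continuously on $z$. The uniform boundedness principle gives
\begin{equation}\label{EqnUB}
\|S^2_k\|_{\NL{a}\to\NL{b}}\lesssim2^{-\delta\cdot k}.
\end{equation}
The operators $2^{-a\cdot k}S^3_k$ and $2^{b\cdot k}S^1_k$ are transforms of orders $-a$ and $b$, uniformly in $k$. Since $[a],[b]<\theta_p$, Section \ref{SecSuff} and (F3) show that they are uniformly bounded $L^p\to\NL{a}$ and $\NL{b}\to L^p$. Hence $\|S^1_kS^2_kS^3_k\|_{L^p\to L^p}\lesssim2^{-c\cdot k}$, which contradicts the lemma.\qed

\subsection{Proof of Theorem \ref{ThmIso}}\label{SecIso}
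By the chain rule, $\partial_iT=\sum_lT_{il}\partial_l+T_i$ and $T\partial_l=\sum_i\partial_iT'_{il}+T'_l$, where the new operators are finite sums of transforms of the same order. So the estimate for all $T$ at $s$ implies the estimate at $s\pm1$, and then at every $s$ by interpolation. We may take $s=0$.

Put $\overline\gamma_{(y,t)}(x)=\gamma_t(x+y)$, where $y\in\R^n$ has standard dilations in a new parameter, numbered $0$. Its vector field is $W(t)+\sum y_iW_i(t)$, with $W_i$ smooth and $W_i(0)=\partial_i$. Any smooth field whose zeroth degree is at least $1$ is smoothly controlled by the $\partial_i$. So $\overline\gamma$ is finitely generated and has type at most $m$. By the Cauchy-Binet formula, its volume function is $\approx\overline V$.

Let $\mathcal J$ be convolution with the kernel of $(1-\Delta)^{\sigma/2}$, cut off to a small neighborhood of $0$. Then $\mathcal JT$ is a transform of order $(\sigma,\delta)$ for $\overline\gamma$. If this vector is admissible, Theorem \ref{ThmMain} with $a=b=0$ shows that $\mathcal JT$ is bounded on $L^p$. The discarded part of the kernel is Schwartz, so
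\[
\|Tf\|_{L^p_\sigma}\lesssim\|\mathcal JTf\|_p+\|Tf\|_{L^p_{-J}}.
\]
For large $J$ the last term is $\lesssim\|f\|_p$, because $K$ is a distribution of finite order.

If $(\sigma,\delta)$ is not admissible, apply Lemma \ref{LemLower} to $\overline\gamma$ with $L=1$. Since the kernel is a tensor product, the operator at scale $(k_0,k)$ is $\psi_1\mathcal Q_{k_0}S_k$. Here $S_k$ is elementary for $\gamma$, and $\mathcal Q_{k_0}$ is a Euclidean convolution with $\|\mathcal Q_{k_0}\|_{L^p_\sigma\to L^p}\lesssim2^{-\sigma k_0}$. If the estimate held for all $T$, then $\|S_k\|_{L^p\to L^p_\sigma}\lesssim2^{-\delta\cdot k}$, as in \eqref{EqnUB}. This contradicts the lemma.\qed

\section{Optimality}\label{SecOpt}
\begin{thm}\label{ThmOpt}
Let $m\geq2$ and $1<p<\infty$. In each statement below, $\gamma$ is smoothly finitely generated of type $m$, all $h_\mu=1$, and the kernel has arbitrarily small support.
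\begin{enumerate}[(i)]
\item There are a polynomial $\gamma$, with $\nu=1$ and $E=m$, and a smooth kernel, such that $T$ does not map $L^p\to L^p_\sigma$ for any $\sigma>\theta_p$.
\item There is a polynomial $\gamma$, with $\nu=2$, for which Corollary \ref{CorNewton} fails at $\sigma=\theta_p$. Hence the strict inequality in \eqref{EqnRange} cannot be relaxed.
\item Let $\nu\geq1$. Suppose $b+\delta-a\leq0$, $a_1\leq0\leq b_1$, and $[b^+]+[\delta^+]+[(-a)^+]>\theta_p$. Then for some $\gamma$, and Sobolev data for $\gamma^\sF$, a transform of order $\delta$ fails to map $\NL{a}\to\NL{b}$.
\end{enumerate}
\end{thm}
Taking $\delta=a-b$ in (iii), the constant in Corollary \ref{CorMain} is optimal for every $\nu$, along every ray on which $a_\mu\leq0\leq b_\mu$ for at least one $\mu$. We make no claim about the other rays.

\begin{proof}
Put $q=m-1$. Let $\omega=0$ if $p\geq2$, and $\omega=1$ if $p<2$. Near $0\in\R^2$ define
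\[
\gamma_t(x,y)=\big(x+t_1,\ y+t_2(x+\omega t_1)^q\big).
\]
The field $W$ is $t_1\partial_x+t_2x^q\partial_y$ plus a combination of the fields $t_1^lt_2x^{q-l}\partial_y$, $l\geq1$. The nonzero commutators of weight $l+1\geq2$ are multiples of $x^{q-l}\partial_y$. So $\gamma$ is smoothly finitely generated of type $m$, whether $t_1,t_2$ are dilated together or separately.

Let $\phi\geq0$ be a bump function of small support, equal to $1$ near $0$, and put $\check\phi(\tau)=\int e^{it\tau}\phi(t)\,dt$. All cutoffs below are tensor products. We take $\psi_1$ supported very near $0$, so that the other cutoffs equal $1$ wherever they matter.

(i) Take $K=\phi(t_1)\phi(t_2)$, which has every order, and $f=e^{i\lambda y}g(x)\chi(y)$, with $\chi$ a cutoff. Then $Tf=\psi_1e^{i\lambda y}G(x)$, where
\[
G(x)=\int g(x+t_1)\,\check\phi\big(\lambda(x+\omega t_1)^q\big)\phi(t_1)\,dt_1 .
\]
If $\omega=0$, take $g=\chi$. Then $|G|\gtrsim1$ for $|x|\lesssim\lambda^{-1/q}$. If $\omega=1$, take $g\geq0$ to be a bump function at scale $\lambda^{-1/q}$. Then $|G|\gtrsim\lambda^{-1/q}$ on a fixed interval. In both cases
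\begin{equation}\label{EqnKnapp}
\|Tf\|_p\gtrsim\lambda^{-\theta_p}\|f\|_p .
\end{equation}
Since $\|Tf\|_{L^p_\sigma}\gtrsim\lambda^\sigma\|Tf\|_p$, (i) follows.

(ii) Dilate $t_1,t_2$ separately. Then $(q,1)\in\mathcal N$ at every point and in every direction. Let $p\geq2$ and $\sigma=1/(qp)$. The kernel $\phi(t_1)\phi(t_2)|t_2|^{\sigma-1}$ has order $-\sigma(q,1)$. With $g=\chi$, we now get $|G(x)|\gtrsim|\lambda x^q|^{-\sigma}$ for $|x|\gg\lambda^{-1/q}$. Hence
\[
\|Tf\|_{L^p_\sigma}\gtrsim(\log\lambda)^{1/p}\|f\|_p .
\]
For $p<2$ take adjoints: the inverse of $\gamma_t$ with $\omega=0$ is $\gamma_{-t}$ with $\omega=1$. By Section \ref{SecIso}, this also gives an unbounded operator on $L^p$ whose order is admissible and satisfies \eqref{EqnRange} with equality.

(iii) Choose a smooth $\varphi(r)$ that vanishes to infinite order at $0$, and equals a nonzero constant on each of a sequence of intervals tending to $0$. Let $v^a,v^b,v^\delta\in\{0,1\}^\nu$ be the indicators of $a_\mu<0$, $b_\mu>0$, and $\delta_\mu>0$, respectively. The hypotheses force $\delta_1\leq0$. For $z,s\in\R^\nu$ define
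\[
\gamma_{(t,r,s)}(x,y,z)=\Big(x+t_1,\ y+t_2(x+\omega t_1)^q+\varphi(r)\big[(v^b-v^a)\cdot z+(v^\delta-v^a)\cdot s\big],\ z+s\Big).
\]
The first parameter dilates $t_1,t_2,r,s_1$, and parameter $\mu\geq2$ dilates $s_\mu$. The terms of $W$ involving $\varphi$ are smooth multiples of $r^m\partial_y$, and do not affect its Taylor series. So $\gamma$ is smoothly finitely generated of type $m$. The set $\sF$ consists of multiples of $\partial_x$, $x^{q-l}\partial_y$, and $\partial_{z_\mu}$, each with a degree in a single parameter.

Thus $\gamma^\sF$ is linearly finitely generated, and its Sobolev norms are independent of the data at all orders \cite[Theorem 5.3]{St}. With product data, the norm of a tensor product factors over the parameters. For $\mu\geq2$ the factor is the usual Sobolev norm in $z_\mu$. For $\mu=1$ it dominates the Sobolev norm in $z_1$ at nonnegative orders, and is dominated by it at nonpositive orders \cite[Corollary 5.14 and Theorem 5.15]{St}.

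Take $K=\phi(t_1)\phi(t_2)\phi_0(r)\prod K_\mu(s_\mu)$. Here $\phi_0\geq0$ is a bump function supported where $\varphi$ equals a constant $\varphi_0\neq0$. If $\delta_\mu\leq0$ let $K_\mu=\phi$; otherwise let $K_\mu$ be $\phi$ times the kernel of $(1-\partial^2)^{\delta_\mu/2}$. Then $K$ has order $\delta$. With $g$ and $G$ as in (i), put $f=e^{i\lambda(y+\varphi_0v^a\cdot z)}g(x)\chi(y,z)$. Then
\[
Tf=C_\lambda\,\psi_1\,e^{i\lambda(y+\varphi_0v^b\cdot z)}G(x),\qquad|C_\lambda|\approx\lambda^{[\delta^+]}.
\]
By the preceding paragraph, $\|f\|_{\NL{a}}\lesssim\lambda^{-[(-a)^+]}\|f\|_p$ and $\|Tf\|_{\NL{b}}\gtrsim\lambda^{[b^+]}\|Tf\|_p$. As in \eqref{EqnKnapp}, we conclude that
\[
\frac{\|Tf\|_{\NL{b}}}{\|f\|_{\NL{a}}}\gtrsim\lambda^{[b^+]+[\delta^+]+[(-a)^+]-\theta_p}\to\infty .\qedhere
\]
\end{proof}

\end{document}
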